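\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newcommand{\D}{\mathrm{D}}
\newcommand{\rd}{\rho^{\mathrm{D}}}
\newcommand{\Sg}{\varSigma}
\newcommand{\G}{\varGamma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Conformally symmetric manifolds]{Affine submersions, Jacobi fields,\\
and conformally symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Derdzinski and Roter's local classification of
pseudo-Riemannian manifolds whose Weyl tensor is parallel and has rank one as
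an operator on $2$-forms. Such a manifold admits, locally, an affine
submersion onto a surface, and its curvature is an algebraic combination of
the metric and two tensors pulled back from the surface. The surface therefore
determines the Jacobi equation, and hence the metric. The argument treats all
dimensions $n\ge4$ at once and requires no normal-form theorem.
\end{abstract}

\maketitle

\section*{Introduction}
This paper provides a new proof of Theorem~\ref{class} below, which is the
main result of Derdzinski and Roter \cite[Theorem~21.1]{dr07}. The theorem
lists, up to local isometry, the metrics with $\nabla W=0$ and
$\operatorname{rank}W=1$, the Weyl tensor $W$ being viewed as an operator on
$2$-forms.

Pseudo-Riemannian manifolds of dimensions $n\ge4$ with $\nabla W=0$ are known
as \emph{conformally symmetric} \cite{cg}. The local description of those
which are neither conformally flat nor locally symmetric was begun by Roter
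\cite{roter} and completed in \cite{dr07,dr09}. For the case
$\operatorname{rank}W=1$, later accounts such as \cite[Section~3]{dr09} and
\cite[Section~5]{dt} rely on the proof in \cite{dr07}, and we know of no other.

That proof first associates with the metric a projectively flat surface $\Sg$.
It then makes the metric Ricci-flat by a conformal change, splits off a flat
factor, reduces the problem to $n=4$ by means of warped products, applies a
normal form due to Ruse, and changes coordinates to reach the stated model
\cite[Sections~18--22]{dr07}. It also uses two auxiliary flat connections and
the projective invariance of a differential operator $\cL$
\cite[Lemmas~4.1, 18.2 and~11.4]{dr07}.

Of these steps we keep only the first, the passage to $\Sg$. Our observation is
that the others can be replaced by a uniqueness statement, Lemma~\ref{rigid}.
Geodesics and parallel frames project to $\Sg$, and the curvature components
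in a parallel frame can be read off from the projections. By Cartan's
comparison of Jacobi fields \cite{cartan}, two metrics of the same signature
with the same data on $\Sg$ are thus locally isometric. It only remains to
check that the models realize all possible data. This takes one linear
ordinary differential equation (Lemma~\ref{solve}) and one curvature identity
(Lemma~\ref{model}).

Section~\ref{bapr} reproves, with a shorter argument, the facts about $\Sg$
found in \cite[Section~17]{dr07}; it handles projectability in coordinates, as
in \cite[Section~2]{dm}. The closest precedents for Lemma~\ref{rigid} in this
subject are \cite[Section~5]{dr09}, where variations of geodesics yield a normal
form for another class of conformally symmetric metrics, and
\cite[Theorem~5.1]{d26}, which deals with exponential mappings of projectable
connections. No result of these papers is assumed. Beyond standard curvature
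identities and elementary facts about geodesics, we quote only the two
classical theorems stated at the end of Section~\ref{prel}.

\section{Preliminaries}\label{prel}
All objects are smooth, manifolds are connected, and connections are
torsionfree. Our conventions are those of \cite{dr07}. Thus,
$R(u,v)=\nabla_v\nabla_u-\nabla_u\nabla_v+\nabla_{[u,v]}$, or
\begin{equation}\label{cur}
R_{ABC}{}^E=\pa_B\G^E_{AC}-\pa_A\G^E_{BC}
+\G^E_{BF}\G^F_{AC}-\G^E_{AF}\G^F_{BC},
\end{equation}
and the Ricci tensor is $\rho(u,w)=\operatorname{tr}\,[v\mapsto R(u,v)w]$. The
index ranges are
\[
1\le A,B,C,E,F\le n,\qquad 1\le j,k,l,m,s\le2,\qquad 3\le\mu\le n.
\]
A connection is \emph{locally symmetric} if $\nabla R=0$, and
\emph{Ricci-recurrent} if $\rho$ and $\nabla_v\rho$ are linearly dependent for
every tangent vector $v$. A symmetric $2$-tensor is a \emph{Codazzi tensor} if
its covariant derivative is totally symmetric. For symmetric $2$-tensors we set
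\[
(\tau\wedge\beta)_{ABCE}=\tau_{AC}\beta_{BE}+\tau_{BE}\beta_{AC}
-\tau_{AE}\beta_{BC}-\tau_{BC}\beta_{AE}.
\]
Given a metric $g$, we raise and lower the last argument of a tensor without
changing its name: $R(u,v,w,w')=g(R(u,v)w,w')$ and $\beta(u,v)=g(\beta u,v)$.
Then
\begin{equation}\label{gwb}
(g\wedge\beta)(u,v)w=g(u,w)\beta v-g(v,w)\beta u+\beta(u,w)v-\beta(v,w)u.
\end{equation}
With $\mathrm s$ denoting the scalar curvature, the Weyl tensor $W$ is defined
by
\begin{equation}\label{weyl}
R=W+g\wedge S,\qquad (n-2)S=\rho-(2n-2)^{-1}\mathrm s\,g.
\end{equation}
If $n\ge4$ and $\nabla W=0$, the contracted second Bianchi identity shows that
$S$ is a Codazzi tensor.

Let $\D$ be a connection on a surface $\Sg$, with the Ricci tensor $\rd$. Since
$\dim\Sg=2$,
\begin{equation}\label{sur}
R^\D(u,v)w=\rd(u,w)v-\rd(v,w)u.
\end{equation}
An \emph{area element} $\pm\alpha$ is a nowhere-zero $2$-form given, at each
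point, up to a sign. If $\D$ has a parallel area element, each $R^\D(u,v)$ is
traceless, and so $\rd$ is symmetric by (\ref{sur}). One calls $\D$
\emph{projectively flat} if its unparametrized geodesics are straight lines in
suitable local coordinates.

\emph{Weyl's criterion} (\cite[p.~105]{weyl}, \cite[Chapter~I, \S3]{ns}) states
that a connection $\D$ on a surface, with $\rd$ symmetric, is projectively flat
if and only if $\rd$ is a Codazzi tensor.

\emph{Witt's theorem} \cite[Theorem~3.9]{artin} states that, for two
pseudo-Euclidean spaces of the same dimension and signature, any isomorphism
between subspaces which preserves inner products extends to a linear isometry
of the whole spaces.

\section{A differential equation}\label{adeq}
Let $\D$ be a projectively flat connection on a surface $\Sg$, with a parallel
area element $\pm\alpha$. The operator $\cL$ of \cite[Section~10]{dr07} acts on
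symmetric $2$-tensors $\tau$ by
\[
(\cL\tau)_{jklm}=\tau_{mk,lj}-\tau_{lk,mj}-\tau_{mj,lk}+\tau_{lj,mk}
+(\tau\wedge\rd)_{jklm},
\]
the commas indicating $\D$-covariant derivatives. Being skew-symmetric in $j,k$
and in $l,m$, the tensor $\cL\tau$ is determined by the component
\begin{equation}\label{ltau}
(\cL\tau)_{1212}=(\pa_1-\G^s_{1s})c_2-(\pa_2-\G^s_{2s})c_1
+(\tau\wedge\rd)_{1212},
\end{equation}
where
\[
c_k=\tau_{2k,1}-\tau_{1k,2}
=\pa_1\tau_{2k}-\pa_2\tau_{1k}-\G^s_{1k}\tau_{2s}+\G^s_{2k}\tau_{1s}.
\]
At a point where all $\G^m_{jk}$ vanish, it follows that
\begin{equation}\label{norm}
(\cL\tau)_{1212}=\pa_1^2\tau_{22}-2\pa_1\pa_2\tau_{12}+\pa_2^2\tau_{11}
+2(\tau\wedge\rd)_{1212}.
\end{equation}
In fact, by (\ref{cur}) and (\ref{sur}), the terms of $\pa_1c_2-\pa_2c_1$
containing derivatives of $\G^m_{jk}$ add up, at such a point, to
$R^\D_{121}{}^s\tau_{2s}-R^\D_{122}{}^s\tau_{1s}=(\tau\wedge\rd)_{1212}$.

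\begin{lemma}\label{solve}
For $\ve=\pm1$, the equation $\cL\tau=\ve\,\alpha\otimes\alpha$ has a solution
near every point of $\Sg$.
\end{lemma}
\begin{proof}
Use coordinates $y^j$ in which geodesics are straight lines, so that
$\G^2_{11}=0$, and let $\tau=\phi\,dy^2\otimes dy^2$. Then $c_1=0$ and
$c_2=(\pa_1-\G^2_{12})\phi$. By (\ref{ltau}), our equation becomes
\[
(\pa_1-\G^s_{1s})(\pa_1-\G^2_{12})\phi+\rd_{11}\phi=\ve\,\alpha_{12}^2.
\]
This is a linear ordinary differential equation in $y^1$, with the parameter
$y^2$. Zero initial data on a line $y^1=\mathrm{const}$ give a smooth solution
on a coordinate square.
\end{proof}

\section{Null affine submersions}\label{nasu}
Let $(M,g)$ be a pseudo-Riemannian manifold with the Levi-Civita connection
$\nabla$, and let $\D$ be a connection on a surface $\Sg$. A surjective
submersion $\pi:M\to\Sg$ will be called \emph{null} if the distribution
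$(\Ker d\pi)^\perp$ is null, and \emph{affine} if, for local coordinates $y^j$
on $\Sg$ regarded as functions on $M$, and the components $\G^m_{jk}$ of $\D$,
\begin{equation}\label{aff}
\nabla dy^m=-\G^m_{jk}\,dy^j\otimes dy^k.
\end{equation}
By the Leibniz rule, (\ref{aff}) amounts to the coordinate-free condition
\begin{equation}\label{pull}
\nabla(\pi^*\lambda)=\pi^*(\D\lambda)\quad
\text{for all covariant tensor fields $\lambda$ on $\Sg$.}
\end{equation}
For $1$-forms $\lambda$, this is the relation by which \cite[Section~14]{dr07}
defines $\D$ to be the \emph{$(\Ker d\pi)$-projected connection}. If $w$ is a
parallel vector field along a curve in $M$, (\ref{aff}) gives
$\dot w^m=-\G^m_{jk}\dot y^jw^k$ for $w^m=dy^m(w)$. Hence an affine submersion
sends parallel fields along curves to parallel fields, and geodesics to
geodesics.

The next lemma is the key step. The last paragraph of its proof is Cartan's
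argument \cite{cartan}; see also \cite[Chapter~8, Theorem~2.1]{docarmo}.

\begin{lemma}\label{rigid}
Let $(M,g)$ and $(M',g')$ have the same dimension and signature, and let
$\pi,\pi'$ be null affine submersions of them onto the same $(\Sg,\D)$. Suppose
that, for a $4$-tensor field $Q$ and a symmetric $2$-tensor field $\beta$ on
$\Sg$,
\begin{equation}\label{same}
R=\pi^*Q+g\wedge\pi^*\beta,\qquad R'=\pi'^*Q+g'\wedge\pi'^*\beta.
\end{equation}
Whenever $\pi(x)=\pi'(x')$, there is an isometry $F$ between connected
neighborhoods of $x$ and $x'$ such that $F(x)=x'$ and $\pi'\circ F=\pi$.
\end{lemma}
\begin{proof}
The gradients of $y^1\circ\pi$ and $y^2\circ\pi$ at $x$ form a basis of a null
plane, and so do those of $y^1\circ\pi'$ and $y^2\circ\pi'$ at $x'$. By Witt's
theorem, some linear isometry $I:T_xM\to T_{x'}M'$ takes the first pair to the
second. This means that $d\pi'_{x'}\circ I=d\pi_x$.

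For $u\in T_xM$ near $0$, consider the geodesics $c(t)=\exp_xtu$ and
$c'(t)=\exp_{x'}tIu$, where $0\le t\le1$. Extend a basis of $T_xM$ and its
$I$-image to parallel frames $e_A(t)$ and $e'_A(t)$ along them. The
$\D$-geodesics $\pi\circ c$ and $\pi'\circ c'$ have the same initial data, and
so they coincide. For the same reason, the $\D$-parallel fields $d\pi(e_A)$ and
$d\pi'(e'_A)$ coincide. Moreover, $g,\dot c$ have the same constant components
in the first frame as $g',\dot c'$ have in the second. By (\ref{same}), the
components of $R$ and $R'$ in the two frames thus agree for every $t$.

The Jacobi equations $\nabla_{\dot c}\nabla_{\dot c}J=R(J,\dot c)\dot c$ along
$c$ and $c'$ are therefore one and the same system for the components of $J$.
Given $w\in T_xM$, the Jacobi fields vanishing at $t=0$, with the initial
derivatives $w$ and $Iw$, consequently have equal components at $t=1$. Their
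values there are $(d\exp_x)_uw$ and $(d\exp_{x'})_{Iu}Iw$. Hence
$\exp_x^*g=(\exp_{x'}\circ I)^*g'$, and $F=\exp_{x'}\circ I\circ\exp_x^{-1}$ is
an isometry near $x$. Finally, $\pi'\circ F=\pi$ since $F(c(1))=c'(1)$.
\end{proof}

\section{Basic properties of Weyl tensors of rank one}\label{bapr}
In this section $(M,g)$ is conformally symmetric, $\operatorname{rank}W=1$, and
$\cP$ denotes the parallel distribution spanned by the vectors $W(u,v)w$.

\begin{lemma}\label{alg}
The distribution $\cP$ is null and two-dimensional, and it contains the image
of the tensor $S$ in {\rm(\ref{weyl})}. Locally, $W=\ve\,\omega\otimes\omega$
for $\ve=\pm1$ and a parallel $2$-form $\omega$ with the kernel $\cP^\perp$.
\end{lemma}
\begin{proof}
As a symmetric bilinear form of rank one on bivectors, $W$ locally equals
$\ve\,\omega\otimes\omega$, and $\nabla W=0$ gives $\nabla\omega=0$. The first
Bianchi identity reads $\omega\wedge\omega=0$. Thus, at each point,
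$\omega=\xi\wedge\eta$, where $\xi=g(a,\cdot)$ and $\eta=g(b,\cdot)$ for a basis
$a,b$ of $\cP$. The Ricci contraction of $\ve W$ is
\[
0=g(b,b)\,\xi\otimes\xi-g(a,b)(\xi\otimes\eta+\eta\otimes\xi)
+g(a,a)\,\eta\otimes\eta,
\]
and so $\cP$ is null. In particular, $W(u,v)w=0$ for $w\in\cP$.

Since the bivector $a\wedge b$ is parallel, each operator $R(u,v)$ preserves
$\cP$ and is traceless on $\cP$. For $v,w\in\cP$ we thus have
$R(v,w,\cdot,\cdot)=R(\cdot,\cdot,v,w)=0$, and hence, by the first Bianchi
identity, $R(u,v)w=R(u,w)v$ for all $u$. Now let $w\in\cP$. The operator
$v\mapsto R(u,v)w$ takes values in $\cP$, so that its trace may be computed on
$\cP$, where it agrees with $R(u,w)$. Therefore $\rho(u,w)=0$. By
(\ref{weyl}), $S$ acts on $\cP$ as multiplication by a function $\kappa$.

Given any vector $v$, choose a nonzero $w\in\cP$ orthogonal to $v$, which is
possible as $\dim\cP=2$, and then $u$ with $g(u,w)=1$. By (\ref{gwb}) and
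(\ref{weyl}),
\[
Sv+\kappa v=R(u,v)w\in\cP.
\]
Consequently, $0=g(Sv+\kappa v,w')=2\kappa\,g(v,w')$ for all $v$ and all
$w'\in\cP$. Hence $\kappa=0$ and $Sv\in\cP$.
\end{proof}

\begin{proposition}\label{proj}
Each point of $M$ has arbitrarily small neighborhoods admitting a null affine
submersion $\pi$, with $\Ker d\pi=\cP^\perp$, onto a surface $\Sg$ with a
projectively flat connection $\D$ and a $\D$-parallel area form $\alpha$, such
that
\begin{equation}\label{main}
W=\ve\,\pi^*(\alpha\otimes\alpha),\qquad
R=\ve\,\pi^*(\alpha\otimes\alpha)+g\wedge\pi^*\rd.
\end{equation}
\end{proposition}
\begin{proof}
Being parallel, $\cP^\perp$ is integrable. Choose coordinates $y^1,\dots,y^n$,
ranging over a cube, in which $\cP^\perp$ is spanned by the fields $\pa_\mu$.
Then $\pi=(y^1,y^2)$ is a null submersion onto a square $\Sg$. As $\cP^\perp$ is
parallel, the Christoffel symbols of $g$ satisfy $\G^m_{A\mu}=0$. By
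Lemma~\ref{alg}, all $W(u,v)w$ and $Su$ lie in $\cP\subset\cP^\perp$, and so
(\ref{gwb}) and (\ref{weyl}) give
\begin{equation}\label{rabc}
S_{\mu A}=0,\qquad R_{ABC}{}^m=S_{AC}\delta^m_B-S_{BC}\delta^m_A.
\end{equation}
From (\ref{cur}) we now get $\pa_\mu\G^m_{jl}=R_{j\mu l}{}^m=0$. The functions
$\G^m_{jl}$ thus define a connection $\D$ on $\Sg$, for which (\ref{aff})
holds. Again by (\ref{cur}), the curvature components of $\D$ are the
$R_{jkl}{}^m$. Contracting (\ref{rabc}) we obtain $\rd_{jl}=S_{jl}$, that is,
$S=\pi^*\rd$.

The form $\omega$ is closed and equals a function times $dy^1\wedge dy^2$, so
that $\omega=\pi^*\alpha$ for an area form $\alpha$ on $\Sg$. This proves
(\ref{main}). Since $\omega$ is parallel and $S$ is a Codazzi tensor,
(\ref{pull}) shows that $\alpha$ is parallel and $\rd$ is a Codazzi tensor. By
Weyl's criterion, $\D$ is projectively flat.
\end{proof}

\section{The local structure theorem}\label{tlst}
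The models of \cite{dr07} are built from
\begin{enumerate}
\item[(i)] a surface $\Sg$ carrying a projectively flat connection $\D$ and a
$\D$-parallel area element $\pm\alpha$,
\item[(ii)] a pseudo-Euclidean space $(V,\langle\,,\rangle)$ of dimension
$n-4\ge0$,
\item[(iii)] a sign $\ve=\pm1$ and a symmetric $2$-tensor field $\tau$ on $\Sg$
with $\cL\tau=\ve\,\alpha\otimes\alpha$.
\end{enumerate}
Let $\gamma$ be $\langle\,,\rangle$ viewed as a constant metric on $V$, and let
$\theta(z)=\langle z,z\rangle$. In the canonical coordinates $y^j,p_j$ on
$T^*\Sg$, the Riemann extension \cite{pw} of $\D$ is the metric
$h^\D=2\,dp_j\,dy^j-2p_m\G^m_{jk}\,dy^jdy^k$, the products being symmetric.
Omitting the symbols of pullbacks, we set
\begin{equation}\label{hgt}
M=T^*\Sg\times V,\qquad g=h^\D-2\tau+\gamma-\theta\rd.
\end{equation}
The signature of $g$ is that of $V$, with two minuses and two pluses added.

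\begin{theorem}[Derdzinski and Roter]\label{class}
For any data {\rm(i)--(iii)}, the manifold {\rm(\ref{hgt})} is conformally
symmetric, with $\operatorname{rank}W=1$, and
\begin{enumerate}
\item[(a)] $g$ is locally symmetric precisely when $\D$ is, and Ricci-recurrent
precisely when $\D$ is,
\item[(b)] the distribution $\cP$ of Section~{\rm\ref{bapr}} is the vertical
distribution of the factor $T^*\Sg$,
\item[(c)] $\D$ is the $\cP^\perp$-projected connection.
\end{enumerate}
Conversely, if a conformally symmetric manifold has $\operatorname{rank}W=1$,
then each of its points lies in a connected open set isometric to an open
subset of {\rm(\ref{hgt})}, for suitable data {\rm(i)--(iii)}.
\end{theorem}

\section{Proof of Theorem~\ref{class}}\label{pfth}
We first find the curvature of (\ref{hgt}). Owing to the Ricci and Bianchi
identities, only one component has to be computed from the metric, and only at
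one point of each fibre over $\Sg$.

\begin{lemma}\label{model}
Define $(M,g)$ by {\rm(\ref{hgt})}, using data {\rm(i)--(ii)} and any symmetric
$2$-tensor field $\tau$ on $\Sg$. Then the projection $\pi:M\to\Sg$ is a null
affine submersion, $(\Ker d\pi)^\perp$ is spanned by the fields
$\pa/\pa p_m$, and
\[
R=\pi^*(\cL\tau)+g\wedge\pi^*\rd.
\]
\end{lemma}
\begin{proof}
Let $\beta=\pi^*\rd$. We use the coordinates $y^j,p_j,z^a$, in this order, where
$z^a$ are linear coordinates on $V$. Thus, the fields $\pa_\mu$, which span
$\Ker d\pi$, are the $\pa/\pa p_m$ and $\pa/\pa z^a$, and the corresponding
$1$-forms $g(\pa_\mu,\cdot)$ are $dy^m$ and $\gamma_{ab}\,dz^b$. It follows that
$(\Ker d\pi)^\perp$ is spanned by the $\pa/\pa p_m$, and is null. All components
of $g$ are constant, except for
\[
g_{jk}=-2p_m\G^m_{jk}-2\tau_{jk}-\theta\rd_{jk}.
\]
The formula for the Christoffel symbols therefore gives
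\begin{equation}\label{chr}
g(\nabla_A\pa_\mu,\pa_B)=-g(\nabla_A\pa_B,\pa_\mu)=\tfrac12\,\pa_\mu g_{AB}.
\end{equation}
In other words,
\[
\nabla dy^m=-\G^m_{jk}\,dy^j\otimes dy^k,\qquad\nabla dz^a=-z^a\beta.
\]
Hence $\pi$ is affine. By (\ref{pull}) and Weyl's criterion, $\beta$ is a
Codazzi tensor, while $\omega=\pi^*\alpha$ (with a local choice of sign) is
parallel.

If $f$ is one of the functions $y^m,z^a$, the Ricci identity
\[
df(R(u,v)w)=(\nabla_u\nabla df)(v,w)-(\nabla_v\nabla df)(u,w)
\]
yields
\begin{equation}\label{dfr}
df(R(u,v)w)=\beta(u,w)\,df(v)-\beta(v,w)\,df(u).
\end{equation}
Namely, for $f=z^a$ one uses the Codazzi property of $\beta$, and for $f=y^m$
one uses (\ref{pull}), the Ricci identity on $\Sg$, and (\ref{sur}). Each
$\beta u$ is a combination of the $\pa/\pa p_m$, so that $df(\beta u)=0$.
Comparing (\ref{dfr}) with (\ref{gwb}), we see that the tensor
$T=R-g\wedge\beta$ satisfies $T(\cdot,\cdot,\cdot,\pa_\mu)=0$. As $T$ has the
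symmetries of a curvature tensor, $T=\psi\,\omega\otimes\omega$ for some
function $\psi$. The second Bianchi identity holds for $R$ and, $\beta$ being
Codazzi, for $g\wedge\beta$. Applied to $T$, it reads $d\psi\wedge\omega=0$.
Thus, $\psi$ is constant on the fibres of $\pi$, and $T$ is the pullback of a
tensor field on $\Sg$.

It now suffices to verify that $T_{1212}=(\cL\tau)_{1212}$ at the point $x$
with $p=0$ and $z=0$, lying over any given $y\in\Sg$. We may choose the
coordinates $y^j$ so that all $\G^m_{jk}$ vanish at $y$. Then
$\pa_\mu g_{jk}=0$ at $x$. By (\ref{chr}), the vectors $\nabla_j\pa_k$ at $x$ lie
in the null plane $(\Ker d\pi)^\perp$, and so their inner products are zero.
Since $g_{jk}=-2\tau_{jk}$ wherever $p=0$ and $z=0$, we obtain, at $x$,
\begin{align*}
R_{1212}&=\pa_2\,[g(\nabla_1\pa_1,\pa_2)]-\pa_1\,[g(\nabla_2\pa_1,\pa_2)]\\
&=\pa_1\pa_2g_{12}-\tfrac12\,\pa_2^2g_{11}-\tfrac12\,\pa_1^2g_{22}
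=\pa_1^2\tau_{22}-2\pa_1\pa_2\tau_{12}+\pa_2^2\tau_{11},
\end{align*}
as well as $(g\wedge\beta)_{1212}=-2(\tau\wedge\rd)_{1212}$. By (\ref{norm}), the
difference is $(\cL\tau)_{1212}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{class}}]
For data (i)--(iii), Lemma~\ref{model} gives
$R=\ve\,\pi^*(\alpha\otimes\alpha)+g\wedge\pi^*\rd$. As $\pi$ is null, all
$g$-contractions of tensors pulled back from $\Sg$ vanish. Hence
\[
\rho=(n-2)\,\pi^*\rd,\qquad\mathrm s=0,\qquad
W=\ve\,\pi^*(\alpha\otimes\alpha).
\]
Thus, $W$ has rank one, it is parallel by (\ref{pull}), and
$\cP=(\Ker d\pi)^\perp$. Lemma~\ref{model} now yields (b) and (c). Next,
(\ref{pull}) gives $\nabla\rho=(n-2)\,\pi^*(\D\rd)$. Since $\pi$ is a surjective
submersion, $g$ is Ricci-recurrent if and only if $\D$ is, and $\nabla\rho=0$ if
and only if $\D\rd=0$. The last two conditions are equivalent to $\nabla R=0$
and $\D R^\D=0$, respectively, by (\ref{weyl}) and (\ref{sur}). This proves (a).

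Conversely, let $x$ be a point of a conformally symmetric manifold with
$\operatorname{rank}W=1$. Proposition~\ref{proj} provides
$\pi,\Sg,\D,\alpha,\ve$ on a neighborhood of $x$. After shrinking the coordinate
cube used there, we may choose $\tau$ as in (iii), by Lemma~\ref{solve}. The
tangent space at $x$ contains the null plane $\cP_x$, so that the signature
includes two minuses and two pluses; let $V$ realize the remaining $n-4$ signs.
By (\ref{main}) and Lemma~\ref{model}, our neighborhood and the resulting
manifold (\ref{hgt}) satisfy the hypotheses of Lemma~\ref{rigid}, with
$Q=\ve\,\alpha\otimes\alpha$ and $\beta=\rd$. That lemma, applied to $x$ and any
point of (\ref{hgt}) over $\pi(x)$, gives the required isometry.
\end{proof}

\section{Further comments}
The same argument yields the parametrization of local-isometry types announced
in the abstract of \cite{dr07} and discussed in \cite[Section~24]{dr07}.

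\begin{corollary}\label{moduli}
Fix $n\ge4$, a signature with at least two minuses and two pluses, and
$\ve=\pm1$. Proposition~{\rm\ref{proj}} induces a bijection from the set of
isometry classes of germs of conformally symmetric metrics with
$\operatorname{rank}W=1$ and these invariants, onto the set of diffeomorphism
classes of germs of triples $(\Sg,\D,\pm\alpha)$ as in {\rm(i)} of
Section~{\rm\ref{tlst}}.
\end{corollary}
\begin{proof}
The assignment is well defined, since $\Sg$ is a local leaf space of
$\cP^\perp$, while $\D$, $\pm\alpha$ and $\ve$ are determined by (\ref{pull})
and (\ref{main}). It is injective by Lemma~\ref{rigid}, and surjective by
Lemmas~\ref{solve} and~\ref{model}.
\end{proof}

In particular, the local-isometry type of (\ref{hgt}) does not depend on the
choice of $\tau$. In \cite[Remark~22.1]{dr07} this is derived from a description
of the kernel of $\cL$, which also gives explicit global isometries when $\Sg$
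is simply connected. The local conclusion needs no information about that
kernel.

\end{document}
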